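\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\bias}{bias}

\title{The distribution of points on superelliptic curves over growing finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheong, Wood, and Zaman showed that, for fixed $q$ and $d=\deg f\to\infty$, the number of $\F_q$ points on $y^m=f(x)$ is distributed as a sum of $q$ independent random variables, one for each fiber. We prove this in total variation, uniformly for $q\le d^{1+\log(m/(m-1))-\eps}$, and jointly over extension fields. For hyperelliptic curves, this replaces the condition $d>3q$ of Kurlberg and Rudnick by $d\ge q^{0.591}$. We also show that the fibers themselves become independent only when $d$ has order $q/\log q$. For hyperelliptic curves that transition occurs at $d=q\log 2/\log q+O(\log q)$.
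\end{abstract}
\maketitle

\section{Introduction}

In many families of curves over a finite field $\F_q$, the number of points on a random curve of large degree behaves like a sum of independent local contributions. One would like to know how large the degree must be, in terms of $q$, for such a description to hold. For fixed $q$, limiting distributions are known for hyperelliptic curves \cite{KR}, cyclic covers of prime degree \cite{BDFL,BDF,BSM}, superelliptic curves \cite{CWZ,Che}, and general cyclic and abelian covers \cite{Mei1,Mei2}. Recently Yao and Zhuang \cite{YZ} found the joint distribution for superelliptic curves over finitely many fixed extensions of a fixed $\F_q$.

In this paper, we study the affine curves $C_f$ defined by
$$y^m=f(x),$$
and their normalizations $\tilde C_f$, when $q$ may grow with $d=\deg f$. Cheong, Wood, and Zaman \cite{CWZ}, following Kurlberg and Rudnick \cite{KR}, find the distribution of points by prescribing all $q$ values of $f$, which needs $d\ge q$. For $m=2$ and monic $f$, \cite[Theorem 1]{KR} gives each probability with relative error $O(q^{(3q-d)/2})$, and so applies when $d>3q$. There is also a Gaussian limit whenever $q$ and $d$ both grow \cite[Theorem 2]{KR}, but it describes the count only at scale $\sqrt q$. We find the distribution of the exact count, in total variation, for $q$ as large as a power of $d$ with exponent greater than $1$.

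We fix $m\ge2$, assume $(q,m)=1$, and use natural logarithms. In this introduction $r=(m,q-1)$, and we suppose $r\ge2$, since otherwise every fiber has one point. Put
$$\kappa(r)=\log\frac r{r-1}.$$
Our first result concerns the smooth $C_f$, that is, square-free $f$.

\begin{theorem}\label{T:sqfree}
Let $0<\eps\le1$ and $q\le d^{1+\kappa(r)-\eps}$. For a uniformly random square-free $f\in\F_q[x]$ of degree $d$,
$$\sum_k\Big|\Prob\big(\#C_f(\F_q)=k\big)-\Prob\Big(\sum_{i=1}^qX_i=k\Big)\Big|=O_{m,\eps}\big(d^{-\eps^2/900}\big),$$
where the $X_i$ are independent and
$$X_i=\begin{cases}
0&\text{with probability }\left(1-\frac1r\right)\frac q{q+1},\\
1&\text{with probability }\frac1{q+1},\\
r&\text{with probability }\frac1r\cdot\frac q{q+1}.
\end{cases}$$
\end{theorem}

The exponent $1+\kappa(r)$ is $1.693\ldots$ for $r=2$ and $1.405\ldots$ for $r=3$. For example, if $m=2$, $q\to\infty$ and $d\ge q^{0.591}$, then
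$$\sum_k\Big|\Prob\big(\#C_f(\F_q)=k\big)-\frac{1+(-1)^ke^{-2}}{\sqrt{2\pi q}}\,e^{-(k-q)^2/(2q)}\Big|\longrightarrow0.$$
To deduce this, condition on the number of $X_i$ equal to $1$, which is asymptotically Poisson of mean $1$, and apply the de Moivre--Laplace theorem. Estimates of this type in fixed genus were conjectured by Ballini, Lombardo, and Verzobio \cite{BLV}. Ma and Yap \cite{MY} proved them over prime fields for principally polarized abelian varieties, for curves of genus $2$, and in symmetrized form for genus $3$.

The same range holds for the normalizations, which for $q\equiv1\pmod m$ include all cyclic $m$-fold covers of the line.

\begin{theorem}\label{T:mfree}
Theorem~\ref{T:sqfree} holds for $\tilde C_f$, with $f$ a uniformly random $m$th power-free polynomial of degree $d$, where now
$$\Prob(X_i=N)=\sum_{\substack{0\le s<m\\(m,s,q-1)=N}}\frac{q^{-s}(1-q^{-1})}{N(1-q^{-m})}\qquad(N\ge1),$$
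and $X_i=0$ with the remaining probability.
\end{theorem}

The main theorem of \cite{CWZ} says more than the fixed $q$ case of these results: the fibers over the elements $x_1,\dots,x_q$ of $\F_q$ become independent. This finer statement has a much shorter range. We write $\TV(X,Y)=\frac12\sum_z|\Prob(X=z)-\Prob(Y=z)|$ for total variation distance.

\begin{theorem}\label{T:fibers}
In the family of Theorem~\ref{T:sqfree} or of Theorem~\ref{T:mfree}, let $k_i(f)$ be the number of $\F_q$ points with $x=x_i$. Let $d\ge2$ and $D=\TV\big((k_i(f))_{i\le q},(X_i)_{i\le q}\big)$.
\begin{enumerate}
\item If $d\ge q\log r/\log q+14\log d$, then $D=O_m\big(e^{-\sqrt{\log d}/3}\big)$.
\item If $d\le q\,\kappa(r)/\log q-2$, then $D\ge1-1/q$.
\end{enumerate}
\end{theorem}

When $r=2$ the main terms of the two thresholds agree. All three theorems will follow from Theorem~\ref{T:main}, which treats $n$th power-free $f$ and the fields $\F_q,\dots,\F_{q^K}$ together, with $q$ and $K$ both allowed to grow. It contains \cite[Theorem 3.1]{CWZ} and the limit law of \cite{YZ}. It also gives a sharp threshold, for every $m$, when one records the power residue class at each fiber in place of the number of points.

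For $d$ much smaller than $q/\log q$, the total count thus follows the independent model although the fibers do not, so it cannot be found by summing over prescribed fibers. We use the factorization of $f$ instead. Its large prime factors are nearly independent, and by Weil's theorem the power residue symbols of each have small Fourier coefficients. Parseval's identity then gives Theorem~\ref{T:fibers}(1), much as optimal spectral bounds give cutoff on Ramanujan graphs \cite{LP}. For the total count, we show in Section~\ref{S:products} that each prime factor reduces the number of fibers to be controlled by a factor close to $1-1/r$. A typical $f$ has about $\log d$ prime factors, which accounts for the gain of $d^{\kappa(r)}$. The induction is adapted from Viola's proof \cite{Vio} that sums of small-bias generators fool polynomials of low degree. The use of Cauchy--Schwarz to discard coordinates goes back to Babai, Nisan, and Szegedy \cite{BNS}.

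We expect the distance in Theorems~\ref{T:sqfree} and \ref{T:mfree} to tend to $0$ as $d\to\infty$ with no restriction on $q$. We do not prove this: our argument stops when the prime factors of $f$ are used up. We also leave open the exact constant in Theorem~\ref{T:fibers} for $r\ge3$.

\section{Products of random variables of small bias}\label{S:products}

In this section, $r\ge2$ is any integer and $G=\prod_vG_v$ is a finite product of abelian groups of order at most $r$, written multiplicatively. Let $U$ be uniform on $G$ and independent of all other variables. We fix $0<\delta<1/r$ and put $\rho=1-1/r+\delta$.

The \emph{bias} of a $G$-valued random variable $X$ is the maximum of $|\E\psi(X)|$ over nontrivial characters $\psi$ of $G$ (or $0$ if there are none). The bias of a product of independent variables is at most the product of their biases. For a function $\Phi=\sum_\psi\hat\Phi(\psi)\psi$ on $G$, we have
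\begin{equation}\label{E:l1}
|\E\Phi(X)-\E\Phi(U)|\le\bias(X)\,\|\hat\Phi\|_1,\qquad\text{where }\|\hat\Phi\|_1=\sum_\psi|\hat\Phi(\psi)|.
\end{equation}

A \emph{product function} is a function $\Phi(y)=\prod_v\Phi_v(y_v)$ with every $|\Phi_v|$ identically $1$. (These are among the Fourier shapes of \cite{GKM}.) For real $N>0$, let
$$\Delta(X,N)=\sup_\Phi|\E\Phi(X)-\E\Phi(U)|,$$
where $\Phi$ runs over product functions with at most $N$ nonconstant factors. The first lemma shows that a variable of small bias usually has many trivial coordinates.

\begin{lemma}\label{L:tail}
Let $0<b\le\delta N$, let $V$ be a set of at most $N$ indices, and let $H$ have bias at most $e^{-2b}$. Then $w=\#\{v\in V\mid H_v\ne1\}$ satisfies $\Prob(w>\rho N)\le2e^{-\delta b/2}$.
\end{lemma}

\begin{proof}
Put $t=b/N\le\delta$. We have $(1+t)^w=\prod_{v\in V}(1+t-t\mathbf 1_{H_v=1})$. As a function on $G_v$, each factor has mean at most $1+t(1-1/r)$ and Fourier $\ell^1$ norm at most $1+2t$. So \eqref{E:l1} gives
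$$\E(1+t)^w\le e^{b(1-1/r)}+e^{-2b}e^{2tN}\le2e^{b(1-1/r)}.$$
Since $(1+t)^{\rho N}\ge e^{\rho N(t-t^2/2)}\ge e^{b(\rho-\delta/2)}$, Markov's inequality gives the result.
\end{proof}

\begin{lemma}\label{L:step}
Let $0<b\le\delta N$, and let $X$ and $Y$ be independent with $\bias(X)\le e^{-2b}$. Then
$$\Delta(XY,N)^2\le3\Delta(Y,\rho N)+13e^{-\delta b/2}.$$
\end{lemma}

\begin{proof}
Let $\Phi$ be a product function whose nonconstant factors are indexed by $V$, with $\#V\le N$. Put
$$z=\E\Phi(XY),\qquad c=\E\Phi(U),\qquad R=\Delta(Y,\rho N)+4e^{-\delta b/2}.$$
For fixed $a,a'\in G$, the function $y\mapsto\Phi(ay)\overline{\Phi(a'y)}$ is a product function. Because $|\Phi_v|=1$, its factor at $v$ is constant unless $v\in V$ and $a_v\ne a'_v$. Suppose the pair $(A,A')$ is independent of $Y$ and $\bias(A/A')\le e^{-2b}$. Conditioning on the pair and applying Lemma~\ref{L:tail} to $A/A'$, we obtain
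\begin{equation}\label{E:replace}
\Big|\E\,\Phi(AY)\overline{\Phi(A'Y)}-\E\,\Phi(AU)\overline{\Phi(A'U)}\Big|\le R.
\end{equation}

First take $A$ and $A'$ to be independent copies of $X$. By Cauchy--Schwarz, \eqref{E:replace}, and Parseval's identity,
$$|z|^2\le\E_Y|\E_X\Phi(XY)|^2\le\sum_\psi|\hat\Phi(\psi)|^2|\E\psi(X)|^2+R\le|c|^2+e^{-4b}+R.$$
Next take $A'=X$, and take $A$ uniform and independent of the other variables. Then \eqref{E:replace} reads $\big|c\bar z-|c|^2\big|\le R$. Therefore
$$|z-c|^2=|z|^2-|c|^2-2\operatorname{Re}\big(c\bar z-|c|^2\big)\le e^{-4b}+3R,$$
which implies the stated bound.
\end{proof}

We now iterate.

\begin{proposition}\label{P:products}
Let $j\ge0$ be an integer, and let $N,\lambda>0$ satisfy $2^{j+1}\lambda\le\delta^2\rho^jN$. Let $Z_1,\dots,Z_{j+1}$ be independent, with
$$\bias(Z_i)\le\exp(-2^{i+2}\lambda/\delta)\quad(1\le i\le j),\qquad\bias(Z_{j+1})\le r^{-\rho^jN}.$$
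Then $\Delta(Z_1\cdots Z_{j+1},N)\le6e^{-\lambda}$.
\end{proposition}

\begin{proof}
Put $Y_i=Z_{i+1}\cdots Z_{j+1}$. We show that $\Delta(Y_i,\rho^iN)\le6e^{-2^i\lambda}$ for $i=j,j-1,\dots,0$.

A product function with at most $\rho^jN$ nonconstant factors has at most $r^{\rho^jN}$ nonzero Fourier coefficients. By Parseval and Cauchy--Schwarz, it has $\|\hat\Phi\|_1\le r^{\rho^jN/2}$. As $2^j\lambda\le\rho^jN/8$, we get $\Delta(Y_j,\rho^jN)\le r^{-\rho^jN/2}\le e^{-2^j\lambda}$ from \eqref{E:l1}.

Suppose the bound holds for some $i\ge1$. Let $b=2^{i+1}\lambda/\delta$, which is at most $\delta\rho^{i-1}N$. Lemma~\ref{L:step}, applied to $Z_i$ and $Y_i$, gives
$$\Delta(Y_{i-1},\rho^{i-1}N)^2\le18e^{-2^i\lambda}+13e^{-2^i\lambda}\le\big(6e^{-2^{i-1}\lambda}\big)^2.\qedhere$$
\end{proof}

\section{Main Theorem}\label{S:main}

Fix $n\ge2$. Let $\cF_d$ be the set of $n$th power-free polynomials of degree $d\ge2$ in $\F_q[x]$, not necessarily monic. A \emph{prime} is a monic irreducible polynomial. For an integer $K\ge1$, let $\cP$ be the set of primes of degree at most $K$.

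For $v\in\cP$, put $|v|=q^{\deg v}$, and let $G_v$ be the quotient of $(\F_q[x]/v)^*$ by its $m$th powers. This group has order $(m,|v|-1)$. Let $G=\prod_{v\in\cP}G_v$. For $f\ne0$, let $s_v(f)$ be the exponent of $v$ in $f$, and let $a_v(f)\in G_v$ be the class of $f/v^{s_v(f)}$. We write $\bs(f)$ and $\ba(f)$ for the resulting vectors. They will be compared with $\bT=(T_v)_{v\in\cP}$ and $U$, where $U$ is uniform on $G$, all of $U$ and the $T_v$ are independent, and
$$\Prob(T_v=s)=|v|^{-s}\frac{1-|v|^{-1}}{1-|v|^{-n}}\qquad(0\le s<n).$$

For $k\le K$ and $\alpha\in\F_{q^k}$ with minimal polynomial $v$ over $\F_q$, define
\begin{align*}
\nu_{k,\alpha}(\bs,\ba)&=\begin{cases}\#\{y\in\F_{q^k}\mid y^m=a_v(\alpha)\}&\text{if }s_v=0,\\1&\text{if }s_v>0,\end{cases}\\
\tilde\nu_{k,\alpha}(\bs,\ba)&=\#\{z\in\F_{q^k}\mid z^{(m,s_v)}=v'(\alpha)^{s_v}a_v(\alpha)\}.
\end{align*}
These numbers do not depend on the representative chosen for $a_v$. Finally, put
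$$\bW(\bs,\ba)=\Big(\sum_{\alpha\in\F_{q^k}}\nu_{k,\alpha},\ \sum_{\alpha\in\F_{q^k}}\tilde\nu_{k,\alpha}\Big)_{k\le K},\qquad\bC(f)=\big(\#C_f(\F_{q^k}),\ \#\tilde C_f(\F_{q^k})\big)_{k\le K}.$$
Thus $\bW(\bT,U)$ is a sum of independent random vectors, one for each $v\in\cP$.

\begin{theorem}\label{T:main}
Let $(q,m)=1$, and let $f$ be uniform in $\cF_d$.
\begin{enumerate}
\item Let $0<\eps\le1$, and let $2\le r\le m$ be an integer with $\#G_v\le r$ for all $v\in\cP$. If $q^K\le d^{1+\kappa(r)-\eps}$, then
$$\TV\big(\bC(f),\bW(\bT,U)\big)=O_{m,n,\eps}\big(d^{-\eps^2/900}\big).$$
\item If $d\ge\log_q\#G+14K\log d$, then
$$\TV\big((\bs(f),\ba(f)),(\bT,U)\big)=O_{m,n}\big(e^{-\sqrt{\log d}/3}\big).$$
\item For all $d$, the distance in \textup{(2)} is at least $1-q^{d+1}/\#G$.
\end{enumerate}
These statements remain true if $f$ is conditioned on $C_f$ being irreducible, or geometrically irreducible.
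\end{theorem}

One may always take $r=m$ in (1). Parts (2) and (3) show that the local data become independent at $d=\log_q\#G+O(K\log d)$.

\subsection{Notation}
We write $A\ll B$ for $A=O(B)$. Implied constants, and the meaning of ``large $d$'', may depend on $m$, $n$, and the parameters $\eps$ and $\eta$ where they occur, but not on $q$ or $K$. Since distances are at most $1$, we may assume that $d$ is large when proving upper bounds. We denote the cycle lengths of a permutation $\sigma\in S_d$ by $\ell_1\ge\dots\ge\ell_t$, and put $\ell_i=0$ for $i>t$.

We use the following standard counts. The number of primes of degree $k$ lies between $q^k/(2k)$ and $q^k/k$. At most $2q^{k/2}$ elements of $\F_{q^k}$ fail to generate it over $\F_q$. The monic $n$th power-free polynomials have generating function $(1-qz^n)/(1-qz)$, so $\#\cF_d=(q-1)q^d(1-q^{1-n})$ for $d\ge n$.

\subsection{Lemmas}
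We begin by expressing the point counts in terms of the local data.

\begin{lemma}\label{L:points}
Outside a proportion $O(q^{-d/2})$ of $f\in\cF_d$, the curve $C_f$ is geometrically irreducible, and for all $k\le K$ and $\alpha\in\F_{q^k}$ the numbers of $\F_{q^k}$ points of $C_f$ and $\tilde C_f$ over $\alpha$ are $\nu_{k,\alpha}(\bs(f),\ba(f))$ and $\tilde\nu_{k,\alpha}(\bs(f),\ba(f))$.
\end{lemma}

\begin{proof}
We discard the at most $2(q-1)q^{d/2}$ polynomials that are a constant times a proper power. The remaining $f$ are not proper powers over $\overline\F_q$. For these, \cite[Lemma 2.1]{CWZ} says that $C_f$ is geometrically irreducible. Write $f=(x-\alpha)^sg$ with $g(\alpha)\ne0$. By \cite[Lemma 2.2]{CWZ}, applied over $\F_{q^k}$, the number of points of $\tilde C_f$ over $\alpha$ is the number of $(m,s)$th roots of $g(\alpha)$ in $\F_{q^k}$. Here $s=s_v(f)$ and $g(\alpha)=v'(\alpha)^s(f/v^s)(\alpha)$. The count for $C_f$ is immediate from its equation.
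\end{proof}

\begin{lemma}\label{L:valuations}
If $K\ll\log d$ and $f$ is uniform in $\cF_d$, then $\TV(\bs(f),\bT)\ll K/d$.
\end{lemma}

\begin{proof}
Let $b_D$ count the monic $n$th power-free polynomials of degree $D$ with no factor in $\cP$. Then
$$\sum_Db_Dz^D=\frac{H(z)}{1-qz},\qquad H(z)=(1-qz^n)\prod_{v\in\cP}\frac{1-z^{\deg v}}{1-z^{n\deg v}}.$$
Let $R=e^{1/(4K)}/q<2/3$. For $|z|\le R$ we have $\sum_{v\in\cP}|z|^{\deg v}\le e^{1/4}\sum_{k\le K}1/k$. Hence $H$ is holomorphic on this disc, and both $|H(z)|$ and $1/H(1/q)$ are at most $(2K)^{O(1)}$. Also $|1-qz|\ge1/(4K)$ on $|z|=R$. Moving the contour in Cauchy's formula to this circle gives
$$b_D=H(1/q)q^D\Big(1+O\big((2K)^{O(1)}e^{-D/(4K)}\big)\Big).$$
Write $\|\bs\|=\sum_vs_v\deg v$. If $0\le s_v<n$ for all $v$ and $\|\bs\|\le d/2$, it follows that
$$\Prob(\bs(f)=\bs)=\frac{(q-1)b_{d-\|\bs\|}}{\#\cF_d}=\Prob(\bT=\bs)\big(1+O(1/d)\big).$$
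Moreover $\E\|\bT\|\le\sum_v\deg v/(|v|-1)\le2K$, so $\Prob(\|\bT\|>d/2)\le4K/d$. Summing the positive parts of $\Prob(\bT=\bs)-\Prob(\bs(f)=\bs)$ proves the lemma.
\end{proof}

\begin{lemma}\label{L:weil}
If $P$ is a uniformly random prime of degree $k>K$, then $\bias(\ba(P))\le q^{3K-k/2}$.
\end{lemma}

\begin{proof}
Let $M=\prod_{v\in\cP}v$, so that $\deg M\le q+\dots+q^K\le2q^K-1$. By the Chinese remainder theorem, a nontrivial character of $G$ gives a nonprincipal Dirichlet character $\chi$ modulo $M$. Its $L$-function is a polynomial of degree less than $\deg M$, and by Weil's theorem its inverse roots have absolute value at most $\sqrt q$ (see \cite[Chapters 4 and 9]{Ros}). Thus
$$\Big|\sum_{h\text{ monic},\ \deg h=k}\Lambda(h)\chi(h)\Big|\le(\deg M-1)q^{k/2},$$
where $\Lambda$ is the von Mangoldt function. Proper prime powers contribute at most $2q^{k/2}$, so $k|\sum_{\deg P=k}\chi(P)|\le2q^{K+k/2}$. Dividing by the number of primes, we find that the bias is at most $4q^{K-k/2}\le q^{3K-k/2}$.
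\end{proof}

Next we make the large prime factors of $f$ independent. This is a form of the classical relation between factorizations and cycle decompositions, for which see \cite{ABT}.

\begin{lemma}\label{L:factor}
Let $L\ge1$ be an integer. There are a random $\sigma\in S_d$, a random nonzero polynomial $g$, and random primes $P_1,\dots,P_u$, where $u$ is the number of cycles of $\sigma$ longer than $L$, with the following properties.
\begin{enumerate}
\item Each value of $\sigma$ has probability at most $2/d!$.
\item Given $(\sigma,g)$, the $P_i$ are independent, and $P_i$ is uniform among primes of degree $\ell_i$.
\item For $f^*=gP_1\cdots P_u$ and $f$ uniform in $\cF_d$, we have $\TV(f,f^*)\ll q^{-L/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\F_{q^k}$, let $Q_{k,\alpha}=\prod_{j=0}^{k-1}(x-\alpha^{q^j})$. Choose $\sigma$ uniformly. Then choose $c\in\F_q^*$ and $\alpha_i\in\F_{q^{\ell_i}}$ uniformly and independently, and put $Q_i=Q_{\ell_i,\alpha_i}$ and $h=cQ_1\cdots Q_t$.

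We claim that $h$ is uniform among polynomials of degree $d$. Attach an indeterminate $[P]$ to each prime, and extend the symbol multiplicatively. If $\deg P$ divides $k$, then $Q_{k,\alpha}=P^{k/\deg P}$ for exactly $\deg P$ values of $\alpha$. Hence
$$\sum_{F\text{ monic}}[F]z^{\deg F}=\prod_P\frac1{1-[P]z^{\deg P}}=\exp\Big(\sum_{k\ge1}\frac{z^k}k\sum_{\alpha\in\F_{q^k}}[Q_{k,\alpha}]\Big).$$
By the cycle index formula, the coefficient of $z^d$ on the right is $q^d\,\E[Q_1\cdots Q_t]$. This proves the claim.

Put $g=c\prod_{i>u}Q_i$. For $i\le u$, let $P_i=Q_i$ if $Q_i$ is prime, and otherwise let $P_i$ be a new, independent, uniformly random prime of degree $\ell_i$. Then (2) holds. Let $B$ be the event that $Q_1,\dots,Q_u$ are not distinct primes. The expected numbers of $k$-cycles and of pairs of distinct $k$-cycles are at most $1/k$ and $1/k^2$, so
$$\Prob(B)\le\sum_{k>L}\Big(\frac{2q^{-k/2}}k+\frac{kq^{-k}}{k^2}\Big)\ll q^{-L/2}.$$

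Let $E\subseteq E^*$ be the events that $h$, respectively $g$, is $n$th power-free. Both have probability at least $1/2$. We take the variables of the lemma to be those above, conditioned on $E^*$. This gives (1), and it preserves (2) because $E^*$ depends only on $g$. All prime factors of $g$ have degree at most $L$, so outside $B$ the events $E$ and $E^*$ coincide and $h=f^*$. The law of $h$ given $E$ is that of $f$, and it therefore differs from the law of $f^*$ given $E^*$ by at most $2\Prob(B)$.
\end{proof}

Our last lemma records the typical sizes of the cycles.

\begin{lemma}\label{L:cycles}
Let $\sigma$ be uniform in $S_d$.
\begin{enumerate}
\item We have $\Prob(t>2\log d)\ll d^{-1/3}$.
\item For $L\ge1$ and $y>0$, we have $\Prob\big(\sum_{\ell_i\le L}\ell_i>y\big)\ll e^{-y/L}$.
\item Let $0<\eta\le1/10$. With probability $1-O(d^{-\eta^2/9})$, we have $\ell_i\ge d^{1-\eta}e^{-i}$ for all $1\le i\le(1-\eta)\log d$.
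\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of ordered $j$-tuples of distinct cycles with lengths $k_1,\dots,k_j$ is $1/(k_1\cdots k_j)$ if $k_1+\dots+k_j\le d$, and is $0$ otherwise. So for any function $w$,
\begin{equation}\label{E:cycles}
\E\prod_{i\le t}(1+w(\ell_i))=\sum_{j\ge0}\frac1{j!}\sum_{k_1+\dots+k_j\le d}\frac{w(k_1)\cdots w(k_j)}{k_1\cdots k_j}.
\end{equation}
For $w\ge0$ this is at most $\exp(\sum_{k\le d}w(k)/k)$. Taking $w=1$ gives $\E2^t\le ed$, and (1) follows since $2\log2>4/3$. Taking $w(k)=(e^{k/L}-1)\mathbf 1_{k\le L}$ gives $\E\exp(\sum_{\ell_i\le L}\ell_i/L)\le e^2$, and (2) follows.

For (3), fix $i$ and put $\tau=\eta/2$. Let $M$ count the cycles with length in $I=[d^{1-\eta}e^{-i},d^{1-\tau}]$, and let
$$\mu=\sum_{k\in I}\frac1k=i+\tau\log d+O(1)\le\log d+O(1).$$
Take $w=(e^{-\tau}-1)\mathbf 1_I$. The restriction on $k_1+\dots+k_j$ in \eqref{E:cycles} has no effect for $j\le d^\tau$, and $\sum_{j>d^\tau}\mu^j/j!\ll d^{-2}$. Thus $\E e^{-\tau M}=\exp((e^{-\tau}-1)\mu)+O(d^{-2})$. If $\ell_i<d^{1-\eta}e^{-i}$, then $M<i$, and this has probability at most
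$$e^{\tau i}\,\E e^{-\tau M}\ll\exp\big(-\tau(\mu-i)+\tau^2\mu/2\big)+d^{-1}\ll d^{-\eta^2/8}.$$
Summing over $i$ gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
We condition on the small prime factors of $f$ and on the degrees of the large ones, and apply Lemma~\ref{L:weil} to the primes that remain.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The pair $(\bs(f),\ba(f))$ takes fewer than $q^{d+1}$ values, and $(\bT,U)$ takes each of them with probability at most $1/\#G$. This proves (3), also for any subfamily of $\cF_d$. By Lemma~\ref{L:points}, imposing irreducibility changes the distances in (1) and (2) by $O(q^{-d/2})$, and so does replacing $\bC(f)$ by $\bW(\bs(f),\ba(f))$.

In both (1) and (2) we have $K\ll\log d$. In (1) this follows from $q^K\le d^2$. In (2), if $K\ge m$, choose $k\in(K-m,K]$ with $m\mid q^k-1$. Then $\#G\ge2^{q^k/(2k)}$, so $d\ge\log_q\#G\gg q^k/\log(q^k)\gg q^{k/2}$, as needed.

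We apply Lemma~\ref{L:factor} with an integer $L\ge K$ to be chosen. No $P_i$ lies in $\cP$, so
$$\bs(f^*)=\bs(g),\qquad\ba(f^*)=\ba(g)\ba(P_1)\cdots\ba(P_u).$$
For a function $\Psi$ of $(\bs,\ba)$, let $D_\Psi(\sigma,g)$ be the distance between the laws of $\Psi(\bs(g),\ba(f^*))$ and $\Psi(\bs(g),U)$, both conditional on $(\sigma,g)$. Lemmas~\ref{L:valuations} and \ref{L:factor} give $\TV(\bs(g),\bT)\ll q^{-L/2}+K/d$. By the triangle inequality,
\begin{equation}\label{E:reduce}
\TV\big(\Psi(\bs(f),\ba(f)),\Psi(\bT,U)\big)\le\E D_\Psi(\sigma,g)+O(q^{-L/2}+K/d).
\end{equation}
By Lemma~\ref{L:factor}(1), the bounds of Lemma~\ref{L:cycles} hold for this $\sigma$ as well.

For (2), let $\Psi$ be the identity and $L=K\lceil\sqrt{\log d}\,\rceil$. Outside an event of probability $O(e^{-\sqrt{\log d}/2})$, we have $u\le2\log d$ and $\ell_1+\dots+\ell_u\ge d-K\log d$. For such $\sigma$, Lemma~\ref{L:weil} shows that the conditional bias $\beta$ of $\ba(f^*)$ satisfies
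$$\beta^2\le\prod_{i\le u}q^{6K-\ell_i}\le q^{13K\log d-d}.$$
Cauchy--Schwarz and Parseval give $4D_\Psi^2\le\#G\cdot\beta^2\le q^{-K\log d}\le d^{-\log2}$. Since $q^{-L/2}\le e^{-\sqrt{\log d}/3}$, part (2) follows from \eqref{E:reduce}.

For (1), let $\Psi=\bW$, write $\kappa=\kappa(r)\le\log2$, and set
\begin{gather*}
\eta=\eps/10,\qquad L=\lfloor d^\eta\rfloor,\qquad\rho=e^{-(1-\eta)\kappa},\qquad\delta=\rho-(1-1/r),\\
j=\lfloor(1-3\eta)\log d\rfloor,\qquad\lambda=d^\eta,\qquad N=\rho^{-j}d^{1-2\eta}.
\end{gather*}
Here $0<\delta<1/r$, and $\delta$ depends only on $r$ and $\eps$. For large $d$ we have $L\ge12K$ and $j+1\le(1-\eta)\log d$. Also $\rho^{-j}\ge\frac12d^{(1-4\eta)\kappa}\ge\frac12d^{\kappa-3\eta}$, so
\begin{equation}\label{E:N}
N\ge\tfrac12d^{1+\kappa-5\eta}\ge2q^K\ge\#\cP.
\end{equation}
Since $\log2+3\eta<1$, we further have
$$2^{j+1}\lambda\le2d^{\log2+\eta}\le\delta^2d^{1-2\eta}=\delta^2\rho^jN.$$

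Fix $(\sigma,g)$ with $\sigma$ satisfying the conclusion of Lemma~\ref{L:cycles}(3). For $1\le i\le j+1$,
$$\ell_{j+2-i}\ge d^{1-\eta}e^{i-j-2}\ge d^{2\eta}e^{i-2}>L.$$
So we may put $Z_i=\ba(P_{j+2-i})$, listing the $j+1$ largest primes in increasing order of degree. By Lemma~\ref{L:weil} and $L\ge12K$, we have $\bias(Z_i)\le2^{-\ell_{j+2-i}/4}$. Because $e>2$, this is at most $\exp(-2^{i+2}d^\eta/\delta)$ for all $i$ once $d$ is large. For the last factor, $\ell_1\ge d^{1-\eta}/e$ gives $\bias(Z_{j+1})\le r^{-d^{1-2\eta}}=r^{-\rho^jN}$.

Thus Proposition~\ref{P:products} applies, and by \eqref{E:N} it covers every product function on $G$. The other factors of $\ba(f^*)$ are independent of the $Z_i$, and a translate of a product function is a product function. Hence every product function $\Phi$ satisfies
$$\big|\E\big(\Phi(\ba(f^*))\mid\sigma,g\big)-\E\Phi(U)\big|\le6e^{-d^\eta}.$$

Now $\bW(\bs(g),\ba)\in\mathbb Z^{2K}$ is a sum of terms that each depend on a single $a_v$. So for every $\theta\in[0,1]^{2K}$, the function $\ba\mapsto\exp\big(2\pi\sqrt{-1}\,\theta\cdot\bW(\bs(g),\ba)\big)$ is a product function. By Fourier inversion in $\theta$, the conditional probabilities that $\bW(\bs(g),\ba(f^*))$ and $\bW(\bs(g),U)$ take any given value differ by at most $6e^{-d^\eta}$. There are at most $(mq^K+1)^{2K}=\exp(O(\log^2d))$ possible values, so $D_\Psi(\sigma,g)\ll1/d$. The excluded $\sigma$ have probability $O(d^{-\eta^2/9})$, and (1) follows from \eqref{E:reduce}.
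\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:sqfree}, \ref{T:mfree}, and \ref{T:fibers}]
Take $K=1$, $r=(m,q-1)$, and $n=2$ or $n=m$, so that $\#G=r^q$. When $n=2$ we have $C_f=\tilde C_f$. The variables $\tilde\nu_{1,x_i}(\bT,U)$ are independent. Given $T_{x-x_i}=s$, the $i$th one equals $(m,s,q-1)$ with probability $1/(m,s,q-1)$ and is $0$ otherwise. They are therefore distributed as the $X_i$. Theorems~\ref{T:sqfree} and \ref{T:mfree} now follow from Theorem~\ref{T:main}(1), and Theorem~\ref{T:fibers}(1) follows from Theorem~\ref{T:main}(2) and Lemma~\ref{L:points}.

The same description gives $\Prob(X_i=0)\le1-1/r$, $\Prob(X_i=1)\le\Prob(T_{x-x_i}>0)\le1/q$, and $\Prob(X_i=N)\le1/N$ for $N\ge2$. So no value of $X_i$ has probability greater than $1-1/r=e^{-\kappa(r)}$. The vector $(k_i(f))_{i\le q}$ takes fewer than $q^{d+1}$ values, whence $D\ge1-q^{d+1}e^{-q\kappa(r)}$. This proves Theorem~\ref{T:fibers}(2).
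\end{proof}

\end{document}
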